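# Thermal Fluctuations Delay the Restoration of Ensemble Equivalence in the Quantum Nagle-Kardar Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the infinite Ising chain with mean-field coupling $J$, nearest-neighbor coupling $K$ and transverse field $h$. A block approximation by Campa and Trombettoni indicated that ensemble equivalence is restored above a field close to $0.51J$. It also produced a narrow range of fields with a reentrant first-order line, which was expected to disappear in the infinite chain. We prove that a threshold $\tilde h_c$ exists and that $0.4888J<\tilde h_c<J$. We then prove that $\tilde h_c$ is strictly larger than the field $h_c$ of any zero-temperature tricritical point, so the two critical fields do not merge. If that point is an ordinary one, we obtain the exact asymptotic form of the lower tricritical line. We also show that the ensembles are then inequivalent in a range of fields where the quantum transition is continuous. A fifth-order series, which the proofs do not use, finds such a point at $h_c\simeq0.5215J$.

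## I. Introduction

A system with long-range interactions cannot separate into phases. A canonical transition with latent heat therefore signals inequivalence with the microcanonical ensemble [1]. A standard example is the Nagle-Kardar chain [2,3], where a ferromagnetic mean-field coupling competes with an antiferromagnetic nearest-neighbor one. Inequivalence also occurs in quantum models [4].

The chain in a transverse field was introduced in Ref. [5], and its equilibrium phase diagram was studied by Campa and Trombettoni [6]. They removed one bond in every $p$, diagonalized blocks with $p\le12$, and extrapolated. They found two critical fields. At $h_c(p)$ the zero-temperature transition becomes continuous, and at a larger field $\tilde h_c(p)$ the last first-order transition disappears. In between, a first-order segment lies between two tricritical points. Their fits gave $h_c/J=0.50\pm0.02$ and $\tilde h_c/J=0.51\pm0.01$. They argued that the window should close as $p\to\infty$, but left the question open.

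Related tricritical points have been located in Dicke-Ising models [7,8]. There the collective coupling is perpendicular to the Ising axis. Here it is parallel, and the relevant response is that of a nonintegrable chain.

In this paper we settle the question without cutting any bond. The reason the window stays open is the following. The magnetization raises the energy of the quasiparticles, so their thermal density favors a jump of the magnetization. At low temperature this effect exceeds the thermal shift of the transition line by a factor proportional to $1/T$.

Section II defines the model and Section III collects three estimates. Section IV derives the results for the phase diagram, and Section V discusses them. The estimates are proved in the Appendices.

## II. The model

With Pauli matrices $S_i^{x,z}$ on a ring of even length $N$, and $M=\sum_iS_i^z$, the Hamiltonian is

$$H=-\frac{J}{2N}M^2-\frac K2\sum_iS_i^zS_{i+1}^z-h\sum_iS_i^x,\qquad J,h>0 .$$

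We measure energies in units of $h$ and put

$$\lambda=-\frac{K}{2h},\qquad\theta=\frac hJ,\qquad\beta=\frac hT .$$

Competing interactions correspond to $\lambda>0$. Introduce the short-range chain and its pressure,

$$H_\lambda(x)=\lambda\sum_iS_i^zS_{i+1}^z-\sum_iS_i^x-xM,\qquad \varphi(x)=\lim_{N\to\infty}\frac{\ln\mathrm{Tr}\,e^{-\beta H_\lambda(x)}}{\beta N}.$$

The theorem on separable interactions [9] gives the exact free energy per spin,

$$-f/h=\max_x\left[\varphi(x)-\tfrac12\theta x^2\right].\tag{1}$$

The magnetization is $m=\theta x$ at a maximizer. The function $\varphi$ is even, satisfies $|\varphi'|\le1$, and is analytic in all its parameters for $T>0$ [10]. We write

$$\varphi(x)=\varphi(0)+\tfrac12\chi_\beta x^2+u_\beta x^4+\dots,$$

and denote the zero-temperature coefficients by $\chi(\lambda)$ and $u(\lambda)$.

A *first-order point* is one where the maximum (1) is attained at two different values of $|x|$. The *threshold* $\tilde h_c$ is the supremum of the fields for which such a point exists for some $K$ and some $T>0$.

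A *zero-temperature tricritical point* $(\lambda_c,\theta_c)$, with $\lambda_c>0$, is one where $\varphi(x)-\varphi(0)=\theta_cx^2/2+o(x^4)$ at $T=0$. Its field is $h_c=\theta_cJ$.

We shall detect first-order points through

$$\theta_*=\sup_{x\ne0}\frac{2[\varphi(x)-\varphi(0)]}{x^2}.$$

If $\theta_*>\chi_\beta$, the supremum is attained at a finite $x\neq0$, and this $x$ coexists with $x=0$ at $\theta=\theta_*$. For $T>0$ we thus have

$$\theta_*>\chi_\beta\quad\Longrightarrow\quad\tilde h_c/J\ge\theta_* .\tag{2}$$

In particular, this applies whenever $u_\beta>0$.

For $x=0$ and $0<\lambda<1$, reversing alternate spins gives the paramagnetic Ising chain. Its free fermions have energy $2\varepsilon(q)$, and we use the notation

$$\varepsilon(q)=\sqrt{1+\lambda^2-2\lambda\cos q},\qquad\varepsilon_0=1-\lambda,\qquad\Delta=2\varepsilon_0,\qquad\xi=(1-\lambda^2)^{1/4}.$$

The ground-state energy per spin is $-\bar\varepsilon$, where $\bar\varepsilon=\sum_k\binom{1/2}{k}^2\lambda^{2k}$ is the average of $\varepsilon(q)$.

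## III. Method of calculation

The method has three ingredients. The first controls $\varphi$ at all fields $x$ (Appendix A).

**Lemma 1.**

a) For $0\le\lambda\le\lambda_0<1$ and all large $\beta\le\infty$, each derivative of $\varphi$ in $x$ and $\lambda$ is uniformly bounded, and it converges as $\beta\to\infty$. It differs from its value on a ring of $N$ sites by $O(e^{-cN})$, uniformly in $\beta$.

b) For $\lambda>0$, $\ \varphi(x)-\varphi(0)\le x^2/(8\lambda)$.

c) For $0\le\lambda\le1/2$, $\ \varphi''(x)\le\tanh\beta$.

d) For $\lambda\le0$ and $T>0$, $\varphi$ is a strictly concave function of $x^2$.

The second ingredient concerns the ground state and the gap (Appendix B). Expand the gap of the ring as $\Delta_N+\Sigma_Nx^2+\dots$ and let $\Sigma=\lim_N\Sigma_N$.

**Lemma 2.**

a) $\chi(0)=1$, and $\chi'(\lambda)<-0.39$ for $0<\lambda\le2/5$.

b) $\chi(\lambda)<0.48873$ for $2/5\le\lambda\le0.52$.

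c) For $0<\lambda\le2/5$ the limit $\Sigma$ exists, and $\Sigma>0.08$.

The third ingredient is the leading thermal correction to the Landau coefficients (Appendix C).

**Lemma 3.** As $\beta\to\infty$, uniformly for $\lambda$ in compact subsets of $(0,2/5]$,

$$\chi_\beta=\chi-2\Sigma\,\nu\,[1+o(1)],\qquad u_\beta=u+\tfrac12\Sigma^2\,\beta\nu\,[1+o(1)],\tag{3}$$

where the quasiparticle density is

$$\nu=\left(\frac{1-\lambda}{4\pi\lambda\beta}\right)^{1/2}e^{-\beta\Delta}.$$

Equation (3) is what one gets by expanding the pressure $\beta^{-1}\nu\,e^{-\beta\Sigma x^2}$ of a dilute gas. Its essential features are the sign of the correction to $u$ and the extra factor $\beta$.

## IV. Results for the phase diagram

### A. Existence of the threshold

**Theorem 1.** One has $0.4888J<\tilde h_c<J$. For $h>\tilde h_c$ the canonical and microcanonical ensembles are equivalent for every $K$ and at all positive temperatures.

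*Proof.* For $h>\tilde h_c$ the maximizer of (1) is unique up to sign. Hence $\beta f$ is differentiable at every $\beta>0$. By the Gärtner-Ellis theorem [11], the microcanonical entropy at the corresponding energies is its Legendre transform. This is equivalence.

For the upper bound, suppose that a sequence of first-order points has $\liminf\theta_n\ge1$. Lemma 1 b) and d) give $0<\lambda_n\le1/(4\theta_n)$. A positive maximizer $x_n\le1/\theta_n$ obeys

$$\theta_nx_n=\varphi'(x_n)\le x_n\tanh\beta_n ,$$

so $\theta_n\to1$ and $\beta_n\to\infty$.

Pass to a subsequence along which $\lambda_n\to\lambda\le1/4$ and $x_n$ converges. The average of $\varphi''\le1$ over $[0,x_n]$ tends to 1. Lemma 1 a) then gives $\chi(\lambda)=1$, and Lemma 2 a) gives $\lambda=0$.

The limiting pressure is thus $\sqrt{1+x^2}$, whose second derivative with respect to $x^2$ is negative. By Lemma 1 a) the same holds on $|x|\le2$ for large $n$. The maximizer is then unique up to sign, a contradiction.

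For the lower bound take $\lambda=2/5$ and $T=0$. We use the trial state whose amplitudes in the $S^z$ basis are the square roots of the probabilities of a stationary Markov chain. Let the chain jump from $+$ to $-$ with probability $\alpha$, and from $-$ to $+$ with probability $\gamma$. With $w=\alpha\gamma/(\alpha+\gamma)$, its magnetization and its energy per spin in $H_\lambda(0)$ are

$$m=\frac{\gamma-\alpha}{\gamma+\alpha},\qquad e=\lambda(1-4w)-2(1-2w)\sqrt{\alpha\gamma}-4w\sqrt{(1-\alpha)(1-\gamma)} .$$

The variational inequality $\varphi(x)\ge xm-e$, optimized over $x$, gives $\theta_*\ge m^2/[2(e+\bar\varepsilon)]$.

For $\alpha=0.37$ and $\gamma=0.78$ one finds $m^2=0.1271078$ and $e=-0.9104047$, while $\bar\varepsilon=1.0404171$. Therefore

$$\theta_*>0.48882>0.48873>\chi(2/5).$$

These inequalities persist at small $T>0$, and (2) applies. ∎

### B. The two critical fields do not merge

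**Theorem 2.** Every zero-temperature tricritical point satisfies $h_c<\tilde h_c$.

*Proof.* If $2/5<\lambda_c\le0.52$, Lemma 2 b) gives $\theta_c<0.48873$. If $\lambda_c>0.52$, Lemma 1 b) gives $\theta_c<0.481$. In both cases the claim follows from Theorem 1.

Let then $\lambda_c\le2/5$, so that $u(\lambda_c)=0$ and $\chi(\lambda_c)=\theta_c$. Evaluate $\nu$ at $\lambda_c$ and put $\lambda=\lambda_c-\delta\beta\nu$, with $\delta>0$ fixed. This shift changes $\nu$ only by a factor $1+o(1)$. The derivative $u'$ is bounded by Lemma 1 a). Lemmas 2 and 3 therefore give, with $C$ independent of $\delta$,

$$u_\beta(\lambda)\ge\left[\tfrac12(0.08)^2-C\delta-o(1)\right]\beta\nu,$$

$$\chi_\beta(\lambda)\ge\theta_c+(0.39\,\delta\beta-C)\,\nu .$$

Choose first $\delta$ small and then $\beta$ large. We obtain $u_\beta>0$ and $\chi_\beta>\theta_c$. By (2), $\tilde h_c/J>\theta_c$. ∎

No nondegeneracy was assumed so far. Call the tricritical point *ordinary* if, at that point, $x=0$ is the only maximizer of (1), the coefficient of $x^6$ is negative, and $u'(\lambda_c)>0$.

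**Theorem 3.** Near an ordinary zero-temperature tricritical point with $\lambda_c<2/5$, the transition at temperature $T$ is first order for $h<h_t(T)$ and continuous for $h\ge h_t(T)$, where

$$\frac{h_t(T)-h_c}{J}=\frac{|\chi'|\,\Sigma^2}{2u'}\left(\frac{(1-\lambda_c)\beta}{4\pi\lambda_c}\right)^{1/2}e^{-\beta\Delta}\,[1+o(1)].\tag{4}$$

All coefficients are evaluated at $\lambda_c$. Moreover, there is $\delta>0$ such that for every $h\in(h_c,h_c+\delta)$ this transition is continuous at $T=0$ but has a nonzero latent heat at some $T>0$.

*Proof.* Put $\Phi(v)=\varphi(\sqrt v)$. By Lemma 1 a), for nearby parameters all maximizers lie in a small fixed interval $0\le v\le v_0$ on which $\Phi'''<0$.

The transition at $\theta=\theta_*$ is therefore continuous if $u_\beta\le0$. It is first order if $u_\beta>0$, and then $\theta_*=\chi_\beta+O(u_\beta^2)$. Since $\chi'<0$, $\theta_*$ is strictly decreasing in $\lambda$.

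The coefficient $u_\beta$ increases with $\lambda$, and by (3) it vanishes at

$$\lambda_t=\lambda_c-\frac{\Sigma^2}{2u'}\,\beta\nu\,[1+o(1)].$$

Substitution in $h_t/J=\chi_\beta(\lambda_t)$ gives (4).

Now fix a large $\beta_1$. Take $h>h_c$ below the minimum of $h_t$ over $\beta\in[\beta_1,\beta_1+1]$. On this interval the transition is first order and lies at some $\lambda(\beta)\in(\lambda_t,\lambda_c)$. Hence $u_\beta=O(\beta\nu)$ there, and

$$\theta=\chi(\lambda(\beta))-2\Sigma\nu\,[1+o(1)].$$

Across the interval $\nu$ changes by a factor close to $e^{-\Delta}$, so $\lambda(\beta)$ is not constant. By the Clausius-Clapeyron relation, the entropy jumps wherever $d\lambda/d\beta\ne0$.

At $T=0$ the transition lies at $\lambda<\lambda_c$, where $u<0$, so it is continuous. ∎

The ensembles are thus inequivalent in a whole interval above $h_c$. Inverting (4), the lower tricritical temperature behaves as

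$$T^{(1)}\sim\frac{2h_c+K_c}{\ln[J/(h-h_c)]},\qquad h\downarrow h_c ,$$

where $K_c=-2\lambda_ch_c$.

### C. Location of the zero-temperature tricritical point

This subsection rests on a series expansion, for which we have no rigorous remainder bound.

Let $\Gamma(m)=\max_x[xm-\varphi(x)]$ at $T=0$, and $s=\sqrt{1-m^2}$. Appendix D gives

$$\begin{aligned}\Gamma={}&-s+\lambda m^2-\frac{\lambda^2}{4}s^5+\frac{\lambda^3}{4}m^2s^6-\lambda^4s^7\left(\frac{s^4}{64}-\frac{11}{96}m^2s^2+\frac{m^4}{4}\right)\\&+\lambda^5s^8\left(\frac{7}{48}m^2s^4-\frac{23}{72}m^4s^2+\frac{m^6}{4}\right)+O(\lambda^6).\end{aligned}\tag{5}$$

Write $\Gamma=\Gamma(0)+am^2/2+bm^4/8+\dots$. Then $\chi=1/a$ and $u=-b/(8a^4)$, with

$$b=1-\tfrac{15}{4}\lambda^2-6\lambda^3-\tfrac{491}{64}\lambda^4-\tfrac{86}{9}\lambda^5+O(\lambda^6).$$

Multiplying by a positive factor does not move the zero, and the following choice makes the coefficients small:

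$$\left(\frac{1-\lambda}{1+\lambda}\right)^{3/2}b=1-3\lambda+\tfrac34\lambda^2-\tfrac14\lambda^3-\tfrac{11}{64}\lambda^4-\tfrac{23}{576}\lambda^5+O(\lambda^6).$$

The zeros of the successive truncations are listed below. The corresponding fields are computed from $\chi\simeq\xi/(1+\lambda)^2+\lambda^4/192$, see Eq. (B2).

| Order | 2 | 3 | 4 | 5 |
|---|---|---|---|---|
| $\lambda_c$ | 0.3670 | 0.3622 | 0.3610 | 0.3609 |
| $h_c/J$ | 0.5162 | 0.5204 | 0.5214 | 0.5215 |

We conclude that $h_c\simeq0.5215J$ and $K_c\simeq-0.376J$, with the last digits uncertain.

The zero is simple, with $u'>0$. Moreover, every term of (5) has a nonnegative Taylor remainder beyond $m^4$ for all $|m|\le1$, and the coefficient of $m^6$ is positive. To the order computed, the point is therefore ordinary and satisfies the hypotheses of Theorem 3.

## V. Discussion and Conclusions

We have proved that a transverse field restores ensemble equivalence in the infinite quantum Nagle-Kardar chain. We have also proved that the threshold lies strictly above any zero-temperature tricritical point. The separation between $h_c$ and $\tilde h_c$ seen in Ref. [6] is therefore not an artifact of the blocking.

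Combined with the series, Theorem 2 places the threshold above approximately $0.5215J$, beyond the previous estimate $(0.51\pm0.01)J$. The block data are compatible with this. Extrapolating their $p=6$ and $p=12$ values linearly in $1/p$ gives $h_c\approx0.525J$ and $\tilde h_c\approx0.533J$.

The result also limits the analogy between quantum and thermal fluctuations. Near the quantum tricritical point they act in opposite directions: increasing $h$ makes the transition continuous, while increasing $T$ makes it discontinuous.

Two points are not proved here. The existence, position and ordinary character of the zero-temperature tricritical point come from the series, in agreement with the numerical picture of Ref. [6]. The exact value of $\tilde h_c$ remains unknown, and the upper bound of Theorem 1 is presumably far from sharp.

## Appendix A: Correlation inequalities

We prove Lemma 1. The Trotter formula represents the chain by Ising spins $\sigma_i(t)$ on the torus $\mathbb Z_N\times[0,\beta)$. For $\lambda\ge0$, reversing the odd spins gives a ferromagnet in a staggered field.

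For a ferromagnet in an arbitrary field, the FKG inequality and the inequality of Ding, Song and Sun [12] state that

$$0\le\mathrm{Cov}(\sigma_a,\sigma_b)\le\langle\sigma_a\sigma_b\rangle_{\text{zero field}}.\tag{A1}$$

Both pass to the Trotter limit.

**a)** For $\lambda\le\lambda_0<1$ the right side of (A1) decays exponentially with space-time distance, uniformly on all large tori. This follows from exponential decay in the disordered ground state and the Simon-Lieb inequality [13]. By Griffiths' inequality it remains true when bonds are weakened.

The functions $\sum_{a\in A}\sigma_a\pm\prod_{a\in A}\sigma_a$ are increasing. Hence FKG bounds the covariance of two products of spins by the sum of the pair covariances between them [14]. A set of $k$ points with diameter $R$ splits into two groups at distance at least $R/k$. Every joint cumulant therefore decays exponentially with the diameter. The derivatives of $\varphi$ are space-time integrals of such cumulants, so they are bounded.

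Switching off a bond at a distance of order $N$ changes a local moment by $O(e^{-cN})$, since the derivative with respect to that bond is a time integral of covariances. Any two rings of length at least $N$ reduce in this way to the same open chain. This gives the finite-size estimate.

Finally, $\varphi$ is within $\beta^{-1}\ln2$ of its ground-state value. Together with the uniform bounds, this implies convergence of the derivatives.

**b)** Write

$$\lambda S_i^zS_{i+1}^z-\frac x2(S_i^z+S_{i+1}^z)=\frac\lambda2\left(S_i^z+S_{i+1}^z-\frac{x}{2\lambda}\right)^2-\lambda-\frac{x^2}{8\lambda}.$$

After the spin reversal the squares are shifted gradients. Gaussian domination [15] states that such shifts can only lower the partition function, which is the claim.

**c)** We use the original spins. Let $M_e$ and $M_o$ be the time-integrated magnetizations of the even and odd sites, so that $\beta N\varphi''=\mathrm{Var}(M_e+M_o)$ on the ring.

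Given the odd spins, the even sites are independent spins in time-dependent fields. By (A1), the time-integrated covariance of each is at most $\tanh\beta$. Now

$$\mathrm{Cov}(M_e,M_e+M_o)=\mathbb E\,\mathrm{Var}(M_e|\text{odd})+\mathrm{Cov}\big(M_e,\ \mathbb E[M_e|\text{odd}]+M_o\big).$$

The first term is at most $\frac12N\beta\tanh\beta$. The derivative of $\mathbb E[M_e|\text{odd}]+M_o$ with respect to an odd spin is at least $1-2\lambda\tanh\beta\ge0$. By FKG in the reversed spins, the second term is therefore nonpositive. Adding the same bound for the odd sites proves c).

**d)** By the GHS inequality [13], $\varphi'$ is concave for $x\ge0$. It is also analytic, bounded and nonconstant, and it vanishes at zero. Hence $\varphi'(x)/x$ is strictly decreasing. ∎

## Appendix B: Susceptibility and curvature of the gap

We prove Lemma 2, working in the reversed spins, where $M$ transfers momentum $\pi$.

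States with an odd number $k$ of fermions have momenta $p_a\in\frac{2\pi}{N}\mathbb Z$. States with an even number $l$ have $q_i\in\frac{2\pi}{N}(\mathbb Z+\frac12)$. Up to a factor $1+O(e^{-cN})$, the exact form factors are [16]

$$|\langle\mathbf q|S^z|\mathbf p\rangle|^2=\frac{\xi\,\lambda^{[(l-k)^2-1]/2}}{N^{k+l}\prod_i\varepsilon(q_i)\prod_a\varepsilon(p_a)}\;\frac{\prod_{i<j}r(q_i,q_j)^2\prod_{a<b}r(p_a,p_b)^2}{\prod_{i,a}r(q_i,p_a)^2},\tag{B1}$$

where

$$r(q,p)=\frac{2\sin\frac{q-p}{2}}{\varepsilon(q)+\varepsilon(p)}.$$

Since $\varepsilon(q)=|e^{iq}-\lambda|$, the triangle inequality gives $|r|\le1$.

### 1. The susceptibility

Second-order perturbation theory gives

$$\chi=\sum_{k\ \mathrm{odd}}\chi_k,\qquad\chi_k=\frac{\xi\lambda^{(k^2-1)/2}}{k!}\left\langle\frac{\prod_{a<b}r(p_a,p_b)^2}{\prod_a\varepsilon(p_a)\,\sum_a\varepsilon(p_a)}\right\rangle,\tag{B2}$$

with the uniform average over $\sum_ap_a=\pi$ modulo $2\pi$. In particular $\chi_1=\xi/(1+\lambda)^2$ and $\chi_3=\lambda^4/192+\dots$.

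**a)** For $\lambda\le2/5$ we have $\chi_1'<-0.69$. Using $|r|\le1$ and $|\partial_\lambda\varepsilon|\le1$,

$$\chi_k'\le\frac{\lambda^{(k^2-1)/2}}{k\,k!\,\varepsilon_0^{k+1}}\left(\frac{k^2-1}{2\lambda}+\frac{k^2+1}{\varepsilon_0}\right).$$

These bounds increase with $\lambda$. At $\lambda=2/5$ their sum over $k\ge3$ is less than $0.3$.

**b)** Let $\mu=\langle S^x\rangle=\bar\varepsilon-\lambda\bar\varepsilon'$. The first spectral moment of $M$ per site is $\langle[M,[H_\lambda(0),M]]\rangle/2N=2\mu$. The one-particle state contributes $2\xi$ to it.

Every other contributing state has $\sum_a|\sin(p_a/2)|\ge1$. Since $\varepsilon^2=\varepsilon_0^2+4\lambda\sin^2(p/2)$, Minkowski's inequality bounds its energy below by $2(9\varepsilon_0^2+4\lambda)^{1/2}$. Therefore

$$\chi\le\frac{\xi}{(1+\lambda)^2}+\frac{\mu-\xi}{9\varepsilon_0^2+4\lambda}.$$

At $\lambda=2/5$ we have $\xi=0.9573480$ and $\mu=0.9587122$, and the right side is $0.488725$.

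On $[0.4,0.52]$ the first term has slope below $-0.5$. The second has slope below $0.2$, as one sees from $\xi\le\mu\le1$ and $\mu'\le0$. The right side thus decreases on this interval.

### 2. The gap

The continuum mass shift in a uniform field was computed by Fonseca and Zamolodchikov [17]. We need a strict bound on the lattice, in a staggered field. As in finite-volume form-factor expansions [18], terms proportional to $N$ have to be cancelled explicitly.

Let $|1\rangle$ be the one-particle state with $p=0$. Then

$$\Sigma_N=\sum_n\frac{|\langle n|M|0\rangle|^2}{E_n-E_0}-\sum_n\frac{|\langle n|M|1\rangle|^2}{E_n-E_1}.$$

The first sum is $N\chi/2$, up to exponentially small terms. Put $z_i=e^{iq_i}$ and $\varepsilon_i=\varepsilon(q_i)$, and let $V$ be the Vandermonde product of the $z_i$. By (B1), the $l$-particle part of the second sum is $\xi\lambda^{l(l-2)/2}\mathcal A[W_l]$, where

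$$\mathcal A[W]=\frac{N^{1-l}}{l!}\sum_{\sum q_i=\pi}\left|\frac{V}{\prod_i(z_i-1)}\right|^2W(\mathbf q),$$

$$W_l=\frac{1}{2\varepsilon_0(\sum_i\varepsilon_i-\varepsilon_0)}\prod_i\frac{(\varepsilon_i+\varepsilon_0)^2}{\varepsilon_i}\prod_{i<j}\frac1{(\varepsilon_i+\varepsilon_j)^2}.$$

*Two particles.* Here

$$\mathcal A[W_2]=\frac1{2N}\sum_q\cot^2q\;W_2(q,\pi-q).$$

Since $\varepsilon_1^2+\varepsilon_2^2$ is constant, $W_2$ depends only on $y=\varepsilon_1+\varepsilon_2$, and $d(\varepsilon_1\varepsilon_2)=y\,dy$. For $\lambda\le2/5$,

$$\frac{d\ln W_2}{dy}\le\sum_{i=1}^2\left(\frac{2}{\varepsilon_i+\varepsilon_0}-\frac1{\varepsilon_i}\right)-\frac3y\le\frac1{2\varepsilon_0}-\frac3y<0 .$$

The minimum of $y$ is at $q=0$, so $W_2\le W_2(0,\pi)=2/(1+\lambda)^2$. Also $N^{-1}\sum_q\cot^2q=N/2-1$.

After subtraction from $N\chi_1/2$, the two-particle states thus contribute at least $\xi/(1+\lambda)^2$ to $\Sigma_N$. This contribution converges, because $\cot^2q\,[W_2-W_2(0,\pi)]$ is smooth.

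*Four or more particles.* We first take a monomial $W=\prod_iz_i^{n_i}$. The momentum constraint is imposed with $N^{-1}\sum_j(-1)^j\prod_iz_i^j$, summed over $-N/2<j\le N/2$. Partial fractions give

$$\frac{V}{\prod_i(z_i-1)}=\sum_i\pm\frac{V_i}{z_i-1},$$

where $V_i$ is the Vandermonde product without $z_i$. For $|n|<N$ the averages over $z^N=-1$ are

$$\langle z^n\rangle=\delta_{n0},\qquad\left\langle\frac{z^n}{z-1}\right\rangle=\pm\frac12,\qquad\left\langle\frac{z^n}{|z-1|^2}\right\rangle=\frac{N-2|n|}{4}.$$

In the diagonal term $|V_i|^2/|z_i-1|^2$, homogeneity forces $j=-\bar n_i$, where $\bar n_i$ is the mean of the other $l-1$ exponents. The average over those variables has modulus at most $(l-1)!$.

The part proportional to $N$ amounts to setting $q_i=0$ in $W$. For $W=W_l$, summed over $i$ and with its prefactor, it equals $N\chi_{l-1}/2$ by (B2). It therefore cancels against the first sum. The rest of the diagonal terms is bounded by $(2l)^{-1}\sum_i|n_i-\bar n_i|$.

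There are $l(l-1)$ off-diagonal terms. In each, the two singular variables give a factor of modulus $1/4$. For each of the $(l-1)!$ monomials of $V_i$, the remaining $l-2\ge2$ exponents must take distinct values in $\{0,\dots,l-2\}$ after the shift by $j$. This allows at most two values of $j$, and each fixes the monomial of the conjugate factor. The off-diagonal total is thus at most $(l-1)/2$.

It remains to sum over the Fourier coefficients of $W_l$. The function $e^{-t\varepsilon(q)}$ is a positive mixture of functions $e^{-t'\varepsilon(q)^2}$, so its Fourier coefficients are nonnegative. Integrating over $t$, the same holds for $1/\varepsilon_i$, for $(\varepsilon_i+\varepsilon_j)^{-2}$ and for the energy denominator. Differentiating at $t=0$, the nonconstant coefficients of $\varepsilon$ are nonpositive.

Hence the coefficients of $W_l$ are majorized by those of the function $W_l^+$ obtained by the replacement

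$$\frac{(\varepsilon_i+\varepsilon_0)^2}{\varepsilon_i}\ \longrightarrow\ 2\bar\varepsilon-\varepsilon_i+2\varepsilon_0+\frac{\varepsilon_0^2}{\varepsilon_i}.$$

The coefficients of $W_l^+$ have total mass

$$W_l^+(0)=\frac{[2(\bar\varepsilon+\varepsilon_0)]^l}{2(l-1)\,\varepsilon_0^2\,(2\varepsilon_0)^{l(l-1)}}.$$

Normalize them to a probability distribution. Since $W_l^+$ is even in each variable, the $n_i$ are centered and uncorrelated. Their variance is

$$-\partial_{q_i}^2\ln W_l^+(0)=\frac{\lambda}{\varepsilon_0}\left[\frac1{\bar\varepsilon+\varepsilon_0}+\frac{l-1}{\varepsilon_0}+\frac1{(l-1)\varepsilon_0}\right]\le\frac{l\lambda}{\varepsilon_0^2}.$$

Terms with $l$ or some $|n_i|$ above $N/4$ vanish as $N\to\infty$. Indeed, their weights are exponentially small, while $|\mathcal A[\text{monomial}]|\le N^2$.

The limit $\Sigma$ therefore exists, and the Cauchy-Schwarz inequality gives

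$$\frac\Sigma\xi\ge\frac1{(1+\lambda)^2}-\sum_{l=4,6,\dots}\lambda^{l(l-2)/2}\,W_l^+(0)\left[\frac{l-1}{2}+\frac{l\sqrt\lambda}{2\varepsilon_0\sqrt{l-1}}\right].$$

Each subtracted term increases with $\lambda$. At $\lambda=2/5$ the term $l=4$ is $0.4185$, and the others add up to less than $10^{-3}$. Since $(1+\lambda)^{-2}>0.51$ and $\xi>0.95$, we obtain $\Sigma>0.08$. ∎

## Appendix C: The low-temperature expansion

We prove Lemma 3. By Lemma 1 a) we may work on a ring with $N\simeq\beta^2$, both at inverse temperature $\beta$ and in the ground state. The error in the Landau coefficients is $O(e^{-c\beta^2})$. We use the original spins, in which $M$ commutes with translations.

### 1. Reduction to one-particle states

Each momentum sector contains one one-particle state, and states with more particles have excitation energy at least $2\Delta$. Call a one-particle state *soft* if its excitation energy is at most $3\Delta/2$. It is then separated from the rest of its sector by more than $\Delta/3$.

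For complex $|x|\le1/(\beta N)$ the perturbation has norm at most $1/\beta$. The ground-state energy $E_0(x)$ and the soft excitation energies $\omega_q(x)$ are therefore analytic. All other excitation energies have real part at least $3\Delta/2-O(1/\beta)$.

Schur triangularization and Peierls' inequality give

$$\sum_ne^{-t\,\mathrm{Re}E_n}\le\mathrm{Tr}\,e^{-t\,\mathrm{Re}H_\lambda(x)}.$$

For $t=\beta/9$ the right side is $O(e^{-tE_0(0)})$, because $Ne^{-t\Delta}\to0$. Using the energy bound on the remaining $8\beta/9$, we find

$$\ln\mathrm{Tr}\,e^{-\beta H_\lambda(x)}=-\beta E_0(x)+\sum_{q\ \mathrm{soft}}e^{-\beta\omega_q(x)}+O(e^{-4\beta\Delta/3}).\tag{C1}$$

By Cauchy's estimate, four derivatives at $x=0$ multiply the error only by a power of $\beta$.

### 2. Uniformity in the size

Write $\omega_q(x)=\omega_q(0)+A_qx^2+B_qx^4+\dots$, so that $A_0=\Sigma_N$. We show that $A_q$ and $B_q$ are bounded and Lipschitz in $q$, uniformly in $N$. We use the standard filtering technique for gapped systems [19].

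Call an operator *quasi-local* if it can be approximated by operators of range $R$ with an error decaying faster than any power of $R$, uniformly in $N$. By the Lieb-Robinson bound this class is preserved by two operations:

i) commutation with a sum of translates of a quasi-local operator;

ii) the filter $O\mapsto\int F(t)O(t)\,dt$, for $F$ bounded and rapidly decaying.

Let $\eta(\omega)$ be smooth, odd, zero near the origin, and equal to $1/\omega$ for $|\omega|\ge\Delta/3$. Its Fourier transform is such an $F$.

Let $Y$ be a Hermitian sum of quasi-local translates, and define $G_{ab}=\eta(E_a-E_b)Y_{ab}$. Then $G$ is an anti-Hermitian sum of the same kind, and $|0\rangle$ is an eigenvector of $Y+[G,H_\lambda(0)]$. Using this at four successive orders, we conjugate $H_\lambda(x)-E_0(x)$ to

$$H_\lambda(0)-E_0(0)+\sum_{k=1}^4x^kY_k+O(x^5),\qquad Y_k|0\rangle=0,$$

where each $Y_k$ is a Hermitian sum of quasi-local translates.

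Consider the vectors $N^{-1/2}\sum_je^{iqj}O_j|0\rangle$, with $O$ quasi-local and of zero mean. A soft state has this form, with $O$ a filtered multiple of $S^z$. Indeed, $S^z$ creates only odd numbers of particles, and its one-particle weight $\xi/\varepsilon(q)$ is bounded below.

On these vectors $Y_k$ acts as $O\mapsto[Y_k,O]$. The reduced resolvent acts as the filter $\eta(H_\lambda(0)-E_0(0)-\omega_q(0))$.

Rayleigh-Schrödinger theory thus expresses $A_q$ and $B_q$ as polynomials in scalar products of such vectors. These are Fourier sums of connected ground-state correlations, which decay rapidly by clustering [20]. The filters are Lipschitz in $q$, and the claim follows.

### 3. Conclusion

Comparing powers of $x$ in (C1), and omitting errors that are $o(\nu)$,

$$\chi_\beta-\chi=-\frac2N\sum_{q\ \mathrm{soft}}A_q\,e^{-2\beta\varepsilon(q)},\qquad u_\beta-u=\frac1N\sum_{q\ \mathrm{soft}}\left(\frac\beta2A_q^2-B_q\right)e^{-2\beta\varepsilon(q)}.$$

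The sums concentrate at $|q|\lesssim\beta^{-1/2}$. There $A_q\to\Sigma$ and $\varepsilon(q)\simeq\varepsilon_0+\lambda q^2/(2\varepsilon_0)$. Laplace's method gives (3). ∎

## Appendix D: The ground-state series

We expand at fixed magnetization, in the manner of Plefka [21]. In the eigenbasis of $-S^x-(m/s)S^z$, an excitation costs $\epsilon=2/s$. With $\hat n$ its occupation number and $\tau^x$ the flip operator,

$$S^z-m=s\tau^x+g\hat n,\qquad g=-2m .$$

The perturbation is $\lambda U$, with $U=\sum_i(S_i^z-m)(S_{i+1}^z-m)$.

The first-order vector $\psi_1$ has amplitude $-c=-s^3/4$ on each adjacent excited pair. In units of $c/\epsilon$, the second-order vector $\psi_2$ has the following amplitudes.

| Pattern | 1 | 11 | 101 | 111 | two disjoint pairs 11 |
|---|---|---|---|---|---|
| Amplitude | $2gs$ | $g^2/2$ | $s^2$ | $2gs/3$ | $s^2/2$ |

Wigner's $2n+1$ rule then gives the energy coefficients per site,

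$$e_2=-s^2c,\qquad e_3=g^2c^2,\qquad e_4=-\frac{c^2}{\epsilon}\left(\tfrac{16}{3}g^2s^2+\tfrac12g^4+\tfrac12s^4\right),$$

$$e_5=\frac{c^2}{\epsilon^2}\left(\tfrac{52}{3}g^2s^4+\tfrac{56}{9}g^4s^2+\tfrac14g^6\right).$$

This calculation is at fixed field $x=m/s+2\lambda m$. It is related to the coefficients $\Gamma_k$ of $\lambda^k$ in $\Gamma$ by minimization over the shift of $m$:

$$\sum_{k\ge2}\lambda^ke_k=\sum_{k\ge2}\lambda^k\Gamma_k-\frac{(\lambda^2\Gamma_2'+\lambda^3\Gamma_3')^2}{2(s^{-3}+2\lambda)}+O(\lambda^6).$$

Solving for the $\Gamma_k$ gives (5). As a check, (5) yields

$$a=1+2\lambda+\tfrac54\lambda^2+\tfrac12\lambda^3+\tfrac{77}{192}\lambda^4+\tfrac7{24}\lambda^5+O(\lambda^6),$$

which agrees with the expansion of $1/\chi$ obtained independently from (B2).
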